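\documentclass[preprint,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Picohertz limits on dilatonic waves from the eccentricities of old pulsar binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that old pulsar--white dwarf binaries are resonant detectors of dilatonic waves at picohertz frequencies. The two stars differ in dilatonic charge by an amount $\Delta q$. Waves at the frequency of the periastron precession therefore drive a random walk of the eccentricity, which accumulates over the age of the system. We derive a confidence limit that holds for any initial eccentricity. For a stochastic background of massless dilatons, the published parameters of PSR J1614$-$2230 give $(\Delta q)^2\Omega_{DW}h_{100}^2<2.0\times10^{-10}$ at $8.6\times10^{-13}$~Hz, at 95\% confidence and with allowance for selection among 25 binaries. The limit does not depend on the viscosity of either star. At equal coupling, it is $2\times10^5$ times lower than the viscosity-independent limit obtained from the Earth's inner core at $7\times10^{-5}$~Hz. It also applies to a universally coupled dilaton, for which it bounds the breathing-mode background by $\Omega_Sh_{100}^2<1.2\times10^{-9}$. This is three orders of magnitude below the pulsar-timing limit on a tensor background at and below 10~pHz.
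\end{abstract}

\maketitle

\section{Introduction}

String theories and scalar-tensor theories of gravity contain a scalar partner of the graviton, the dilaton \cite{DEF1992,GV2003}. If it is light enough, the present universe may contain a stochastic background of dilatonic waves. Such waves accelerate bodies in proportion to their dilatonic charges \cite{Gasperini1999}. Any bound system whose parts carry different charges is then a possible detector.

Shiomi \cite{Shiomi2008,Shiomi2010} proposed the translational oscillation of the Earth's inner core as such a detector, and derived limits on the dimensionless energy density $\Omega_{DW}$ of a massless background at $7\times10^{-5}$~Hz. These limits scale as the square of the viscosity of the outer core, which is very poorly known. For a baryonic charge $q_b\simeq10^{-5}$, the limit valid over the whole range of viscosities considered there is $\Omega_{DW}h_{100}^2<2\times10^7$. A smaller viscosity, inferred from nutation data, was reported to give $6\times10^{-7}$.

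Binary pulsars have also been studied as detectors. Tensor backgrounds perturb them resonantly at harmonics of the orbital frequency \cite{Hui2013,BlasJenkins2022}, and so does ultralight dark matter \cite{Blas2017,LopezNacir2018,Huxhagen2026}. Below a nanohertz, tensor waves are sought in the drifts of timing parameters \cite{DeRocco2023,Zheng2025,Liu2026}. All these searches use changes that occur during the decades of observation.

Our starting point is the test of Damour and Sch\"afer \cite{DS1991}. They showed that a \emph{constant} differential acceleration polarizes a nearly circular orbit, and they bounded it from observed eccentricities. We also use two known facts: recycled pulsars are born in extremely circular orbits \cite{Phinney1992}, and their eccentricities keep a record of later disturbances such as stellar encounters \cite{RasioHeggie1995}.

Here we consider a \emph{fluctuating} differential acceleration. It resonates with the relativistic precession of the periastron, and the response builds up over billions of years. To our knowledge, this resonance has not been used to constrain a stochastic background. It opens the range from $10^{-14}$ to $10^{-11}$~Hz, and it removes the dependence on an unknown viscosity.

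\section{The concept}

The eccentricity vector of a binary behaves as a two-dimensional oscillator. Left alone, it keeps its length and turns at the precession frequency $f_p$. Dilatonic waves much longer than the orbit exert a uniform force on the relative motion. The component of this force that rotates at $f_p$ stays in step with the eccentricity vector and changes it cumulatively. Because the force is random, the mean square eccentricity grows in proportion to time. A small eccentricity in an old binary thus limits the background.

Three properties make this detector sensitive. First, the binding energy of a neutron star exceeds a tenth of its mass, or nearly so, whereas the binding energies of terrestrial materials differ by about $10^{-3}$ of their mass. The charge difference is correspondingly larger. Second, at fixed $\Omega_{DW}$ the spectral density of the force varies as $1/f$, which favors a slow resonance. Third, damping is too weak to act within the age of the system. The integration time is therefore the age, which the cooling of the white dwarf measures.

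A tensor wave has no such effect. Its tidal force is unchanged by a rotation of the orbit through $180^\circ$, whereas the eccentricity vector changes sign. A slowly varying tidal force therefore cannot generate an eccentricity from zero.

\section{Response of the orbit to dilatonic waves}\label{st:response}

We use the dimensionless Einstein-frame field $\phi$ of Ref.~\cite{DEF1992}. A body of mass $m_A(\phi)$ has the charge $q_A=d\ln m_A/d\phi$, and the static scalar force between two bodies is $q_Aq_B$ times their gravitational attraction. The energy density of massless waves is
\begin{equation}
\rho_{DW}=\frac{c^2}{8\pi G}\langle\dot\phi^2+c^2(\nabla\phi)^2\rangle
=\frac{c^2}{4\pi G}\langle\dot\phi^2\rangle .
\end{equation}
We define $\Omega_{DW}(f)=\rho_c^{-1}d\rho_{DW}/d\ln f$, where $\rho_c=3H_0^2c^2/8\pi G$, $H_0=h_{100}H_{100}$ and $H_{100}=3.24\times10^{-18}$~s$^{-1}$. It follows that
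\begin{equation}
\langle\dot\phi^2\rangle=c^2\langle(\nabla\phi)^2\rangle
=\frac32H_0^2\int\Omega_{DW}\,d\ln f .\label{eq:phidot}
\end{equation}
We take the background to be Gaussian, isotropic and stationary. Slow changes are considered at the end of this section.

Let the pulsar and its companion have masses $m_p$ and $m_c$, total mass $M$, and charge difference $\Delta q=q_p-q_c$. Their separation $\bm r$ obeys
\begin{equation}
\ddot{\bm r}=-\frac{GM}{r^3}\bm r+\bm a_{PN}+\bm F,\qquad
\bm F=-\Delta q\,c^2\nabla\phi ,\label{eq:EofM}
\end{equation}
where $\bm a_{PN}$ is the post-Newtonian correction. The other effects of the wave are a modulation of $GM$, velocity-dependent forces, and the variation of $\nabla\phi$ across the orbit. At low frequency, each of these is either smaller than $\bm F$ by a stellar velocity divided by $c$, or changes the eccentricity only by a small fraction of itself. By Eq.~(\ref{eq:phidot}) and isotropy, the Cartesian components of $\bm F$ are uncorrelated, and each has the one-sided spectral density
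\begin{equation}
S_F(f)=\frac{(\Delta q)^2c^2H_0^2\,\Omega_{DW}(f)}{2f}.\label{eq:SF}
\end{equation}

The eccentricity vector is defined by $GM\bm e=\dot{\bm r}\times(\bm r\times\dot{\bm r})-GM\hat{\bm r}$. The force changes it at the rate
\begin{equation}
GM\dot{\bm e}=\bm F\times(\bm r\times\dot{\bm r})+\dot{\bm r}\times(\bm r\times\bm F).
\end{equation}
Consider a nearly circular orbit with period $P_b=2\pi/n$, radius $a$ and relative speed $v=na=(GMn)^{1/3}$. To zeroth order in $e$, this equation becomes
\begin{equation}
\dot{\bm e}=\frac1v\left(2F_\theta\,\hat{\bm r}-F_r\,\hat{\bm\theta}\right).
\end{equation}
In the orbital plane we write $z=e_x+ie_y$ and $F=F_x+iF_y$. If $\lambda$ is the orbital longitude, then $F_r+iF_\theta=Fe^{-i\lambda}$, and the right-hand side is $-ie^{i\lambda}(F_r+2iF_\theta)/v$. Including the precession due to $\bm a_{PN}$ and a damping rate $\gamma$, we find
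\begin{equation}
\dot z=(2\pi if_p-\gamma)z-\frac{i}{2v}\left(3F-F^*e^{2i\lambda}\right),
\qquad f_p=\frac{3v^2}{c^2P_b}.\label{eq:z}
\end{equation}
For constant $F$ and $\gamma=0$, the orbit-averaged equation has the fixed point $z=3F/(4\pi f_pv)$. This is the forced eccentricity of Ref.~\cite{DS1991}.

Let $t=0$ be the time at which the companion became a detached white dwarf, and let $t=T$ be the present. We first put $\gamma=0$. Denote by $F_{in}$ the part of $F$ whose frequencies lie within $\delta f=f_p/10$ of $\pm f_p$. Disjoint frequency bands of a stationary Gaussian process are independent, and Eq.~(\ref{eq:z}) is linear. The measured eccentricity can therefore be written as
\begin{equation}
z_{obs}=z_\phi+z_0 ,\label{eq:split}
\end{equation}
where $z_\phi$ is the response to $F_{in}$ and $z_0$ is independent of $z_\phi$. The term $z_0$ contains the eccentricity at birth, the response to the other frequencies, the effects of the Galaxy and of passing stars, and the measurement error. We make no assumption about its size or distribution.

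For $F_{in}$, the term in $e^{2i\lambda}$ oscillates rapidly and does not accumulate. The response acquired since $t=0$ is
\begin{equation}
z_\phi=-\frac{3i}{2v}\int_0^Te^{2\pi if_p(T-t)}F_{in}(t)\,dt .\label{eq:zphi}
\end{equation}
Isotropy gives
\begin{equation}
\langle F(t)F(t')\rangle=0,\qquad
\langle F(t)F^*(t')\rangle=\int_{-\infty}^{\infty}S_F(|f|)\,e^{2\pi if(t-t')}df .
\end{equation}
Hence $z_\phi$ is a circularly symmetric complex Gaussian variable of zero mean. Its variance is
\begin{equation}
\sigma^2=\langle|z_\phi|^2\rangle
=\frac{9}{4v^2}\int_{in}S_F(|f|)\,
\frac{\sin^2[\pi(f-f_p)T]}{\pi^2(f-f_p)^2}\,df .
\end{equation}
The kernel has total area $T$, of which at most $2/(\pi^2\delta f)$ lies outside the band. All the systems used below have $f_pT>3\times10^3$, so this fraction is less than $10^{-3}$. For a spectrum that is smooth on the scale $1/T$, we thus have $\sigma^2=9S_F(f_p)T/4v^2$. With Eqs.~(\ref{eq:SF}) and (\ref{eq:z}), this becomes
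\begin{equation}
\sigma^2=K\,(\Delta q)^2\,\Omega_{DW}(f_p)h_{100}^2,\qquad
K=\frac38H_{100}^2\,TP_b\left(\frac cv\right)^4 .\label{eq:K}
\end{equation}
The response acquired before $t=0$ is correlated with Eq.~(\ref{eq:zphi}) only through times within about $1/\delta f$ of $t=0$. Up to a relative correction of order $1/(T\delta f)$, it can only increase $\sigma^2$, and we omit it.

The second forcing term in Eq.~(\ref{eq:z}) resonates at $f=2/P_b-f_p\simeq2/P_b$. Its coefficient is three times smaller, so the same calculation gives the variance $S_F(2/P_b)T/4v^2$. Equation (\ref{eq:K}) then holds at this frequency with $K$ replaced by
\begin{equation}
K'=\frac1{16}H_{100}^2\,TP_b\left(\frac cv\right)^2 .\label{eq:K2}
\end{equation}
The two variances add, so one eccentricity bounds both.

Finally, suppose that the orbit, the damping or the spectrum changes slowly. We divide the integral (\ref{eq:zphi}) into intervals much longer than $1/\delta f$. Their variances add, which gives
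\begin{equation}
\sigma^2=\frac94\int_0^T\frac{S_F(f_p(t),t)}{v^2}
\exp\left(-2\int_t^T\gamma\,dt'\right)dt .\label{eq:slow}
\end{equation}
Damping is therefore negligible if $\gamma T\ll1$, and $\Omega_{DW}$ in Eq.~(\ref{eq:K}) is an average over the age of the system. For freely propagating waves, the density at redshift $z_r$ is $(1+z_r)^4$ times the present density at the frequency $f_p/(1+z_r)$. Using the present value is then conservative, unless the spectrum rises faster than $f^4$.

\section{Estimation of the upper limits}\label{st:limits}

The density of $z_\phi$ is $(\pi\sigma^2)^{-1}\exp(-|z_\phi|^2/\sigma^2)$, which decreases with $|z_\phi|$. Among all discs of radius $x$, the one centered at the origin therefore has the greatest probability. This is a simple case of Anderson's inequality \cite{Anderson1955}. Applying it at fixed $z_0$ and averaging over $z_0$, we obtain
\begin{equation}
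{\rm Prob}(|z_{obs}|\le x)\le1-e^{-x^2/\sigma^2}.\label{eq:anderson}
\end{equation}
Thus no independent source of eccentricity can make a small observed value more likely. We choose $x$ so that the right-hand side equals $\epsilon$. For any $\bar e\ge|z_{obs}|$, it follows that
\begin{equation}
(\Delta q)^2\,\Omega_{DW}h_{100}^2<\frac{\bar e^{\,2}}{-K\ln(1-\epsilon)}\label{eq:limit}
\end{equation}
with confidence at least $1-\epsilon$. We take $\bar e$ to be the measured eccentricity plus its quoted error.

For a binary chosen in advance, $\epsilon=0.05$ gives the 95\% limit $19.5\,\bar e^2/K$. Choosing the most favorable of many binaries would bias this limit, as has been noted for the Damour--Sch\"afer test \cite{Wex2000}. We therefore take as the parent sample all 25 binaries of the NANOGrav nine-year data set \cite{Fonseca2016}, which were selected for their timing quality. With $\epsilon=0.05/25$, the probability that any of the 25 limits is false is at most 5\%. The resulting limits, $500\,\bar e^2/K$, hold simultaneously, and we may quote the best.

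Table~\ref{tab:input} lists four members of the sample whose companions have been observed optically. The age of PSR J1614$-$2230 was derived for a distance of 1.2~kpc \cite{Bhalerao2011}. The parallax measured since then gives about 0.7~kpc \cite{Matthews2016}, which makes the white dwarf fainter and older, so the adopted age is conservative. The age of PSR J1713+0747 is a published lower bound \cite{Hansen1999}. The age of PSR J1909$-$3744 is that of the models favored in Ref.~\cite{Liu2020}. The age of PSR J1738+0333 is poorly determined. Models with a thick hydrogen envelope give about 4~Gyr \cite{Antoniadis2012}, and we assume 0.5~Gyr.

\begin{table}
\caption{Adopted parameters. Masses are in solar units, and $R$ is the approximate present radius of the white dwarf. The last column follows from Eq.~(\ref{eq:tide}).}\label{tab:input}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
PSR & $P_b$ (d) & $m_p$ & $m_c$ & $\bar e$ & $T$ (Gyr) & $R$ ($10^7$ m) & $\gamma_{t}T/(k_2/Q)$\\
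\hline
J1614$-$2230 \cite{Demorest2010,Fonseca2016} & 8.687 & 1.93 & 0.49 & $1.34\times10^{-6}$ & 2.2 & 1.0 & $2\times10^{-3}$\\
J1713+0747 \cite{Zhu2015} & 67.83 & 1.31 & 0.29 & $7.50\times10^{-5}$ & 5.2 & 1.4 & $8\times10^{-6}$\\
J1909$-$3744 \cite{Liu2020} & 1.533 & 1.49 & 0.21 & $1.22\times10^{-7}$ & 0.5 & 2.2 & $1\times10^{2}$\\
J1738+0333 \cite{Antoniadis2012} & 0.3548 & 1.47 & 0.18 & $4.6\times10^{-7}$ & 0.5 & 2.6 & $2\times10^{5}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We next check that $\gamma T\ll1$. Let $\nu=m_pm_c/M^2$. Quadrupole radiation gives $\gamma=(304/15)\nu(v/c)^5n$ \cite{Peters1964}. The corresponding $\gamma T$ is 0.015 for PSR J1738+0333 and less than $10^{-3}$ for the others. Scalar dipole radiation gives $\gamma\sim\nu(\Delta q)^2(v/c)^3n$. Its $\gamma T$ is below $10^{-2}$ when $(\Delta q)^2\lesssim10^{-5}$, as measurements of orbital decay require \cite{Freire2012}.

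Viscosity acts through the tide in the white dwarf. For synchronous rotation, the damping rate is \cite{GoldreichSoter1966}
\begin{equation}
\gamma_t=\frac{21}{2}\,\frac{k_2}{Q}\,\frac{m_p}{m_c}\left(\frac Ra\right)^5n ,\label{eq:tide}
\end{equation}
and it is of the same order for other spin rates. The Love number $k_2$ is at most $3/2$. The factor $1/Q$ is the sine of a phase lag and is at most 1, whatever the viscosity. Table~\ref{tab:input} then shows that $\gamma_tT\lesssim3\times10^{-3}$ for PSRs J1614$-$2230 and J1713+0747. Even with twice the adopted radius, it would stay below 0.1. These two limits need no knowledge of the dissipation. The other two are conditional on weak tides throughout the adopted age, including the early stage in which the white dwarf was larger.

\begin{table}
\caption{Upper limits on $(\Delta q)^2\Omega_{DW}h_{100}^2$ at 95\% confidence. The last row uses Eq.~(\ref{eq:K2}). The last two rows assume weak tidal damping. The factors $b$ and $2s$ convert $\Delta q$ to a fundamental coupling (see text).}\label{tab:limits}
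\begin{ruledtabular}
\begin{tabular}{lcccccc}
PSR & $f$ (Hz) & $K$ or $K'$ & One binary & Among 25 & $b$ & $2s$\\
\hline
J1614$-$2230 & $8.6\times10^{-13}$ & 4.43 & $7.9\times10^{-12}$ & $2.0\times10^{-10}$ & 0.148 & 0.42\\
J1713+0747 & $2.1\times10^{-14}$ & $2.2\times10^{3}$ & $5.0\times10^{-11}$ & $1.3\times10^{-9}$ & 0.096 & 0.24\\
J1909$-$3744 & $1.2\times10^{-11}$ & $2.8\times10^{-2}$ & $1.0\times10^{-11}$ & $2.6\times10^{-10}$ & 0.111 & 0.29\\
J1738+0333 & $6.5\times10^{-5}$ & $2.3\times10^{-10}$ & $1.8\times10^{-2}$ & 0.47 & 0.109 & 0.28\\
\end{tabular}
\end{ruledtabular}
\end{table}

The limits are given in Table~\ref{tab:limits}. For PSR J1614$-$2230, $v/c=4.64\times10^{-4}$, $P_b=7.51\times10^5$~s and $T=6.94\times10^{16}$~s, so that $K=4.43$. Our main result is
\begin{equation}
(\Delta q)^2\,\Omega_{DW}h_{100}^2<2.0\times10^{-10}
\qquad\text{at }f=8.6\times10^{-13}\ \text{Hz}.\label{eq:main}
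\end{equation}

We now express this result in terms of fundamental couplings, in two cases. In the additive model of Refs.~\cite{Gasperini1999,Shiomi2008}, the charge of a body is $q_b$ times the ratio of its baryonic mass to its gravitational mass. This ratio is close to 1 for the white dwarf and equals $1+b$ for the pulsar, so $\Delta q\simeq bq_b$. We use the fit $b\simeq0.6C/(1-C/2)$ \cite{Lattimer2001}, where $C=Gm_p/(R_pc^2)$. We take $R_p=13$~km; a smaller radius would strengthen the limits. Equation (\ref{eq:main}) gives
\begin{equation}
q_b^2\,\Omega_{DW}h_{100}^2<9\times10^{-9}.\label{eq:qb}
\end{equation}

In the second case, all weakly gravitating matter has the same charge $\alpha_0$, as in Brans--Dicke theory. The inner core then does not respond, but the binary does. We have $\Delta q=-2s\alpha_0$, where $s=-\partial\ln m_p/\partial\ln G$ at fixed baryonic mass $m_B$ \cite{Eardley1975}. For a given equation of state, the equations of stellar structure imply that $G^{3/2}m_p$ is a function of $G^{3/2}m_B$ alone. Along the equilibrium sequence, $dm_p/dm_B=\sqrt{1-2C}$ \cite{HTWW1965}. Together these give
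\begin{equation}
s=\frac32\left(1-\frac{d\ln m_p}{d\ln m_B}\right)
=\frac32\left[1-(1+b)\sqrt{1-2C}\right].
\end{equation}
In this case a wave traveling along $\hat{\bm k}$ appears to matter as a breathing strain, $h_{ij}=2\alpha_0\phi(\delta_{ij}-\hat k_i\hat k_j)$. Searches for scalar polarizations conventionally assign it the density $c^2\langle\dot h_{ij}\dot h_{ij}\rangle/32\pi G$ \cite{Callister2017}, which equals $\alpha_0^2\rho_{DW}$. In units of the critical density, the limit is
\begin{equation}
\Omega_Sh_{100}^2=\alpha_0^2\,\Omega_{DW}h_{100}^2<1.2\times10^{-9}.\label{eq:OmegaS}
\end{equation}
The corresponding limits are $2\times10^{-8}$ at $2.1\times10^{-14}$~Hz and $3\times10^{-9}$ at $1.2\times10^{-11}$~Hz.

\section{Discussion}

We first compare our result with the inner core. The limits of Ref.~\cite{Shiomi2008} assume a charge difference of $10^{-8}$, corresponding to $q_b=10^{-5}$. At this coupling, Eq.~(\ref{eq:qb}) reads $\Omega_{DW}h_{100}^2<90$. This is $2\times10^5$ times lower than the viscosity-independent limit of that paper. The frequencies differ, so the two limits bound the same amplitude only for a flat spectrum. (The force spectrum used in Ref.~\cite{Shiomi2008} is six times Eq.~(\ref{eq:SF}). We keep it, which favors the inner core.)

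The much smaller values reported for low viscosities $\eta$ cannot be maintained, for three reasons that apply within the same Earth model.

(i) They use the steady Stokes drag. For a sphere of radius $r_{ic}$ oscillating at angular frequency $\omega_0$, the dissipative drag is larger by the factor $1+r_{ic}/\delta$, where $\delta=(2\eta/\rho_{oc}\omega_0)^{1/2}$ is the thickness of the boundary layer \cite{LandauLifshitz}. For the nutation value $\eta=1.7\times10^5$~Pa~s, $\delta$ is 255~m and the factor is $4.8\times10^3$.

(ii) The moving inner core displaces fluid of nearly its own density. The gravity signal is proportional to the density contrast, $(\rho_{ic}-\rho_{oc})/\rho_{ic}=0.054$, and not to the whole mass of the inner core.

(iii) A resonance with damping rate $\gamma_{ic}$ has an equivalent width $\gamma_{ic}/4$ in frequency. If this is less than the resolution $1/t_{obs}$, the observed peak is lowered in proportion.

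With these changes, and with $\eta$ in Pa~s, the limit of Ref.~\cite{Shiomi2008} becomes approximately
\begin{equation}
\Omega_{DW}h_{100}^2<2.2\times10^{-17}\eta^2
\left(1+\frac{r_{ic}}{\delta}\right)^2
\left(\frac{\rho_{ic}}{\rho_{ic}-\rho_{oc}}\right)^2
\max\left(1,\frac{4}{\gamma_{ic}t_{obs}}\right),
\end{equation}
where $\gamma_{ic}=2.3\times10^{-16}\eta(1+r_{ic}/\delta)$~s$^{-1}$ and $t_{obs}=1$~yr. For $\eta=10^{12}$, $1.7\times10^5$ and $10^{-3}$~Pa~s, the right-hand side is $7\times10^{10}$, $5\times10^3$ and 0.3.

In addition, the noise level used in Ref.~\cite{Shiomi2008} is $5.8\times10^{-12}$~m~s$^{-2}$~Hz$^{-1/2}$, whereas superconducting gravimeters reach about $10^{-9}$~m~s$^{-2}$~Hz$^{-1/2}$ \cite{Hinderer2007}. With the latter level and five stations, the three figures rise to $4\times10^{14}$, $3\times10^7$ and $2\times10^3$. Equation (\ref{eq:qb}) is then the lower limit over the whole range of viscosities.

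Our gain comes mostly from the low frequency. The second resonance of PSR J1738+0333 happens to lie close to that of the inner core. Taken alone, it gives $\Omega_{DW}h_{100}^2<1.5\times10^{10}$ for $q_b=10^{-5}$. This improves on the corrected inner-core limit only if the viscosity of the outer core is high.

At picohertz frequencies, the strongest published direct limit on a stochastic background that we know of is that of DeRocco and Dror \cite{DeRocco2023}. They find $\Omega_{GW}<3.8\times10^{-9}$ at 450~pHz. The limit weakens as $f^{-2}$, to about $8\times10^{-6}$ at 10~pHz, and is weaker still at lower frequencies. For $h_{100}=0.68$, our limits are $\Omega_S<7\times10^{-9}$ at 12~pHz and $\Omega_S<2.5\times10^{-9}$ at 0.86~pHz. They are three orders of magnitude lower. They would remain lower even if the tenfold gain in strain reported for continuous waves \cite{Zheng2025} carried over to a background. The comparison is one of sensitivity, since those searches concern tensor waves and ours does not.

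The closest competitors for scalar waves can be obtained by reinterpreting bounds on the drift of constants. Waves with periods much longer than an experiment produce a Gaussian drift whose variance follows from Eq.~(\ref{eq:phidot}). By the one-dimensional form of Eq.~(\ref{eq:anderson}), its standard deviation is less than 16 times the observed magnitude at 95\% confidence. As before, we add the quoted error to the measured value. In Brans--Dicke theory $\dot G/G=2\alpha_0\dot\phi$, and lunar laser ranging gives $(-5.0\pm9.6)\times10^{-15}$~yr$^{-1}$ \cite{Biskupek2021}. This implies
\begin{equation}
\int\Omega_Sh_{100}^2\,d\ln f<9\times10^{-7}.
\end{equation}
Equation (\ref{eq:OmegaS}) is about 750 times stronger for a spectrum one $e$-fold wide. It is about 40 times stronger for a flat spectrum extending from $10^{-17}$ to $3\times10^{-10}$~Hz.

If the electron has a charge $q_e\ne q_b$, the proton-to-electron mass ratio drifts at the fractional rate $(q_b-q_e)\dot\phi$. Atomic clocks give $(-8\pm36)\times10^{-18}$~yr$^{-1}$ \cite{Lange2021}, and the same argument yields
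\begin{equation}
(q_b-q_e)^2\int\Omega_{DW}h_{100}^2\,d\ln f<3\times10^{-11}.
\end{equation}
This is stronger than Eq.~(\ref{eq:qb}) when $q_e$ differs from $q_b$ by more than about 6\%. Binaries give the leading limit for nearly universal couplings, which is the case least constrained by laboratory tests of free fall.

Like any direct search, ours limits only the product of the squared coupling and the energy density. If $|\Delta q|$ is $2\times10^{-3}$, near the bound from dipole radiation \cite{Freire2012}, Eq.~(\ref{eq:main}) gives $\Omega_{DW}h_{100}^2<5\times10^{-5}$. We therefore do not reach the indirect bound from the cosmic microwave background, which is a few times $10^{-6}$ \cite{Smith2006}. That bound applies only to waves already present at recombination. Ours also covers waves produced later, provided that they were present during the life of the binary.

Longer timing will not improve Eq.~(\ref{eq:main}), because the eccentricity is already well measured. Progress depends on the ages. The limit scales as $1/T$, and cooling ages for a complete sample would allow a joint analysis in place of the factor of 25 paid here for selection.

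\section{Conclusions}

We have shown that a stochastic dilatonic background makes the eccentricity of a pulsar--white dwarf binary diffuse, through a resonance with the periastron precession. The variance is given by Eq.~(\ref{eq:K}). The resulting confidence limit (1) holds for any initial eccentricity and any independent perturbation, (2) requires no knowledge of viscosity for the two wider binaries, (3) integrates the signal over the age of the system, and (4) applies to universal as well as composition-dependent couplings.

From published parameters, we have obtained $(\Delta q)^2\Omega_{DW}h_{100}^2<2.0\times10^{-10}$ at $8.6\times10^{-13}$~Hz and $1.3\times10^{-9}$ at $2.1\times10^{-14}$~Hz. If tides in PSR J1909$-$3744 have been weak, the limit at $1.2\times10^{-11}$~Hz is $2.6\times10^{-10}$. To our knowledge, these are the strongest direct limits on a universally coupled scalar background in this frequency range.

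\end{document}
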